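\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cm}{\mathsf{Cm}}
\newcommand{\cP}{\mathcal{P}}

\title{There are only finitely many finite minimal\\ commutative relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple relation algebra is minimal if it generates a cover of an atom in the lattice of varieties of relation algebras. About twenty finite minimal algebras are known, and an old problem of J\'onsson and Maddux asks what others there are. We prove that only finitely many finite minimal relation algebras are commutative. Indeed, every sufficiently large finite simple commutative relation algebra has a subalgebra with three or four atoms. The theorem is sharp in two directions. There are infinitely many finitely generated varieties of commutative relation algebras of height $3$. If associativity is weakened to semiassociativity, there are already infinitely many of height $2$, which answers a question of Koussas and Kowalski.
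\end{abstract}

\section{Introduction}

In a symmetric relation algebra, multiplication by a reflexive element is a $\mathbf{KTB}$-operator, and questions about small varieties have been studied side by side for modal algebras and for relation algebras. On the modal side, Koussas, Kowalski, Miyazaki and Stevens~\cite{KKMS} showed that complexity sets in as early as it can. There is just one variety of $\mathbf{KTB}$-algebras at each of the heights $1$ and $2$, but there are continuum many at height $3$, and they report that infinitely many of these are generated by finite algebras. Koussas and Kowalski~\cite{KK} then found continuum many varieties of semiassociative relation algebras of height $2$. For relation algebras proper, the description of height $2$ is a long-standing problem, and it has not even been known whether its finitely generated part is finite.

We show that for commutative relation algebras it is finite. Thus finite commutative relation algebras behave quite differently from finite graphs, and, as we also show, from their semiassociative relatives.

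The rest of this section contains preliminaries, and Section~2 describes earlier work. In Section~3 we construct a small subalgebra inside an arbitrary large finite simple symmetric relation algebra. Section~4 gives two families of examples that mark the limits of this result, and Section~5 draws the conclusions about varieties.

We use standard universal algebra~\cite{BS} and the elementary theory of relation algebras~\cite{HH,Mad06}. The operators $\mathrm{I}$, $\mathrm{S}$ and $\Var$ have their usual meanings. The \emph{height} of a variety is the length of its lattice of subvarieties.

\subsection{Relation algebras}

We write the relative product as juxtaposition, the converse as $\breve{x}$, the identity as $1'$ and the Boolean top as $1$. A relation algebra is \emph{commutative} if it satisfies $xy=yx$, and \emph{symmetric} if it satisfies $\breve{x}=x$. Symmetric algebras are commutative. By an \emph{equivalence element} we mean an element $x$ with $1'\leqslant x=\breve{x}=xx$. \emph{Semiassociative} relation algebras are obtained by replacing the associative law with $(x1)1=x1$.

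The next proposition is standard. Its second part follows from J\'onsson's Lemma.

\begin{proposition}\label{ua}
\begin{enumerate}
\item[(i)] A nontrivial relation algebra is subdirectly irreducible iff it is simple, iff $1x1=1$ for all $x\neq0$. In particular, subalgebras of simple relation algebras are simple.
\item[(ii)] Let $\mathcal{C}$ be a finite set of finite algebras with Boolean reducts, all of whose subalgebras are simple. Then the subdirectly irreducible members of $\Var(\mathcal{C})$ are the members of $\mathrm{IS}(\mathcal{C})$, and the height of $\Var(\mathcal{C})$ is the number of their isomorphism types.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{comm}
Let $\mathbf{A}$ be a finite simple commutative relation algebra. Then products of nonzero elements are nonzero, and $1'$ is an atom. The elements with $\breve{x}=x$ form a simple symmetric subalgebra with at least half as many atoms as $\mathbf{A}$.
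\end{lemma}

\begin{proof}
If $x,y\neq0$, then $xy1=(1x1)(1y1)=1$. Disjoint elements below $1'$ have product $0$, so $1'$ is an atom. By commutativity, the symmetric elements are closed under products. The atoms of the subalgebra they form are the elements $x\vee\breve{x}$, where $x$ is an atom of $\mathbf{A}$.
\end{proof}

In a finite simple symmetric algebra we identify each element with the set of atoms below it, and each atom with its singleton. We write $V$ for the set of \emph{diversity atoms}, that is, atoms other than $1'$, and we put $X^+=X\cup\{1'\}$. Thus $1=V^+$. The triangle law
\[
XY\cap Z\neq\varnothing\iff XZ\cap Y\neq\varnothing
\]
will be used without comment. For atoms it says that the relation $z\in xy$ is invariant under permutations of $x,y,z$. In particular, $1'\in xy$ iff $x=y$.

Conversely, let $T$ be a set of unordered triples from a finite set $V$, with repetitions allowed. Add the triples $(1',x,x)$ for $x\in V^+$, and let $XY$ consist of all $z$ that form a triple with some $x\in X$ and $y\in Y$. With the identity map as converse, this turns the power set of $V^+$ into an algebra $\Cm(V,T)$. If all products of atoms are nonempty, then $X1=1$ for $X\neq\varnothing$, so $\Cm(V,T)$ is a semiassociative relation algebra all of whose subalgebras are simple. Associativity amounts to the condition that $xy$ meets $zw$ iff $xz$ meets $yw$, for all $x,y,z,w\in V$. It therefore holds if $T$ contains all triples involving some fixed $f\in V$. Such an $f$ is called \emph{flexible}.

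Figure~\ref{tables} shows three small symmetric relation algebras in which $f$ is flexible. We call them $\mathbf{R}$, $\mathbf{H}$ and $\mathbf{F}$. None of them is new: the integral algebras with at most four atoms are tabulated in~\cite{Mad06}.

\begin{figure}[h]
\[
\begin{array}{c|cc}
\mathbf{R}&a&f\\ \hline
a&1&V\\
f&V&1
\end{array}
\qquad
\begin{array}{c|cc}
\mathbf{H}&a&f\\ \hline
a&\{f\}^+&V\\
f&V&1
\end{array}
\qquad
\begin{array}{c|ccc}
\mathbf{F}&a&b&f\\ \hline
a&\{f\}^+&f&V\\
b&f&\{b,f\}^+&V\\
f&V&V&1
\end{array}
\]
\caption{Products of diversity atoms in $\mathbf{R}$, $\mathbf{H}$ and $\mathbf{F}$.}\label{tables}
\end{figure}

\section{The history of the problem}

Tarski~\cite{Tar} proved that the lattice of varieties of relation algebras has three atoms. They are generated by $\mathbf{A}_1$, $\mathbf{A}_2$ and $\mathbf{A}_3$, the least subalgebras of the algebras of all relations on one, two and three points. The constants of any simple relation algebra form a copy of one of these. The systematic study of the lattice began with J\'onsson~\cite{Jon}. The variety $\Var(\mathbf{A}_1)$ has no join-irreducible cover, and Andr\'eka, J\'onsson and N\'emeti~\cite{AJN} showed that $\Var(\mathbf{A}_2)$ has exactly one.

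Following Jipsen and Luk\'acs~\cite{JL}, call a simple relation algebra \emph{minimal} if it generates a cover of an atom. By Proposition~\ref{ua}, a finite simple algebra is minimal iff it has exactly one proper subalgebra. Jipsen~\cite{Jip} lists twenty finite minimal algebras, and one infinite one, above $\mathbf{A}_3$. The problem of finding all of them was posed by J\'onsson and Maddux~\cite{Mad94}, and again in the books of Hirsch and Hodkinson~\cite{HH} and Givant~\cite{Giv}. See~\cite{KK} for a recent account.

The closest predecessor of our result is the following theorem. A relation algebra is \emph{totally symmetric} if it is symmetric and satisfies $x\leqslant xx$.

\begin{theorem}[Jipsen and Luk\'acs~\cite{JL}]
Up to isomorphism, there are exactly three finite minimal totally symmetric relation algebras.
\end{theorem}

As far as we know, finiteness has remained open once $x\leqslant xx$ is dropped, even for symmetric algebras.

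Work on weaker systems has pointed towards abundance. Jipsen, Kramer and Maddux~\cite{JKM} used tense algebras to give $\Var(\mathbf{A}_3)$ infinitely many semiassociative covers, and Koussas and Kowalski~\cite{KK} obtained continuum many. On the evidence of a computer search, the latter conjectured that infinitely many semiassociative covers are finitely generated. This is Problem~3 of~\cite{KK}, and we confirm the conjecture in Section~4. Their Problem~5 is the classification problem for relation algebras.

The graphs of~\cite{KKMS} help to explain our approach. They carry pendant paths, which restrict the ways of dividing the graph into two parts that look alike. A nontrivial subalgebra is thereby forced to be tiny or to contain a particular vertex, and that vertex generates everything. A large minimal relation algebra needs a similar device, because otherwise a random division of its atoms yields a copy of $\mathbf{R}$. We call these devices \emph{barriers}. We shall see that in a large symmetric algebra with no proper equivalence elements, barriers can exclude $\mathbf{R}$ only if some barrier is a single atom. That atom then generates $\mathbf{H}$ or $\mathbf{F}$.

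\section{Construction}

Some of the ingredients below are familiar from combinatorics. Lemma~\ref{random} is a random colouring argument in the manner of Erd\H{o}s~\cite{Erd}, and Lemma~\ref{sunflower} concerns sunflowers in the sense of Erd\H{o}s and Rado~\cite{ER}. The passage from pivotal atoms to a single decisive atom resembles the usual proofs of Arrow's theorem. No results from these sources are assumed.

We first dispose of equivalence elements. The following fact is well known.

\begin{lemma}\label{equiv}
In a finite simple symmetric relation algebra, an equivalence element $E\notin\{1',1\}$ generates a subalgebra with three atoms.
\end{lemma}

\begin{proof}
Put $X=E\setminus\{1'\}$ and $Y=V\setminus E$. As $EE$ misses $Y$, we have $EY\subseteq Y$. Since products of atoms are nonempty, the triangle law gives $XY=Y$ and $E\subseteq YY$. If some $z\in X$ lies outside $XX$, then $zX=\{1'\}$, so $X=\{z\}$ and $XX=\{1'\}$. Otherwise $XX=E$. If some $z\in Y$ lies outside $YY$, then $zY\subseteq E$, so $YY\subseteq(zY)(zY)\subseteq E$. Otherwise $YY=1$. Hence $1'$, $X$, $Y$ are the atoms of a subalgebra.
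\end{proof}

For the rest of this section, $\mathbf{A}$ is a finite simple symmetric relation algebra with $n=|V|\geqslant3$, and we assume:
\begin{enumerate}
\item[(H1)] the only equivalence elements of $\mathbf{A}$ are $1'$ and $1$;
\item[(H2)] $\mathbf{R}\notin\mathrm{IS}(\mathbf{A})$.
\end{enumerate}
Our aim is to embed $\mathbf{H}$ or $\mathbf{F}$ into $\mathbf{A}$ when $n$ is large. Some assumption on $n$ is needed, as the algebra of symmetric subsets of $\mathbb{Z}_7$ shows.

\begin{definition}
For $d\in V$, let $G_d$ be the graph on $V$, possibly with loops, in which $x$ and $y$ are adjacent iff $d\in xy$. A set $C\subseteq V$ is a \emph{barrier} with \emph{witness} $d$ if it meets every edge of $G_d$, loops included. A \emph{barrier} is a set that has some witness.
\end{definition}

The neighbours of $x$ in $G_d$ are the diversity atoms in $dx$. So $C$ is a barrier with witness $d$ iff $d\notin(V\setminus C)(V\setminus C)$, iff
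\begin{equation}\label{bar}
dz\subseteq C^+\quad\text{for all }z\in V\setminus C.
\end{equation}
If $C'$ is a barrier with witness $e$, it follows that
\begin{equation}\label{outside}
d\neq e,\quad d\notin C',\quad e\notin C\quad\Longrightarrow\quad de\subseteq C\cap C'.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $T\cap V\neq\varnothing$ and $Z\notin\{\varnothing,1\}$, then $TZ\not\subseteq Z$.
\item[(ii)] Every product of one or more diversity atoms contains a diversity atom.
\item[(iii)] Each graph $G_d$ is connected.
\item[(iv)] For every $X\subseteq V$, at least one of $X$ and $V\setminus X$ is a barrier.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A sufficiently high power of $T^+$ is an equivalence element, so it equals $1$ by (H1). Hence $TZ\subseteq Z$ would give $1=1Z\subseteq Z$.

(ii) If $d\in V$ and $dZ=\{1'\}$, then $Z=\{d\}$, so $\{d\}^+$ is an equivalence element. This contradicts (H1).

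(iii) A component $Z$ of $G_d$ not containing $d$ would satisfy $dZ\subseteq Z$, contrary to (i).

(iv) Put $Y=V\setminus X$ and suppose that neither set is a barrier. Then both are nonempty and $XX=YY=1$. If $d\in X$ and $d\notin XY$, then $dY\subseteq Y$, contrary to (i). The same argument applies to $d\in Y$, so $XY=V$. Thus $1'$, $X$, $Y$ are the atoms of a copy of $\mathbf{R}$, contrary to (H2).
\end{proof}

Part (iv) says nothing about the size of the barrier. The next three lemmas show that a small set either is a barrier or misses a small barrier. Put
\[
a=\lceil3\log_2(2n)\rceil,\qquad t=2a^2.
\]

\begin{lemma}\label{random}
Let $K,Z\subseteq V$ be disjoint. There is a set $E\subseteq V\setminus(K\cup Z)$ with $|E|\leqslant t$ such that $K\cup E$ or $Z\cup E$ is a barrier.
\end{lemma}

\begin{proof}
Let $G$ be a graph on a subset of $V$. Fix a maximal family of pairwise disjoint edges of $G$, loops allowed, and let $B$ be its union. Then $B$ meets every edge. If the family has at least $a$ edges, call $Q\subseteq V$ \emph{good} for $G$ when it contains one of them. Otherwise, call $Q$ good for $G$ when every vertex of $B$ with at least $a$ neighbours has a neighbour in $Q$. As $a\geqslant8$, a uniformly random $Q$ fails to be good with probability at most
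\[
\max\{(3/4)^a,\ 2a\,2^{-a}\}=(3/4)^a<1/(2n).
\]

Suppose that $Q$ is good for $G$, and that $Y$ is an independent set of $G$ containing all vertices of $G$ that lie in $Q$. Then the family has fewer than $a$ edges, and each vertex of $B\cap Y$ has fewer than $a$ neighbours. Take $B\setminus Y$ together with all neighbours of vertices in $B\cap Y$. This set has at most $t$ elements, misses $Y$, and meets every edge of $G$.

By the probability estimate, we can choose $Q$ so that, for all $d\in V$, the set $Q$ is good for $G_d-K$ and the set $V\setminus Q$ is good for $G_d-Z$. The sets
\[
Y=(Q\setminus K)\cup Z,\qquad X=((V\setminus Q)\setminus Z)\cup K
\]
partition $V$. If $X$ is a barrier with witness $d$, then $Y$ is independent in $G_d-K$, and the previous paragraph gives a suitable $E$ for which $K\cup E$ is a barrier. Otherwise $Y$ is a barrier by Lemma~\ref{basic}(iv), and we argue symmetrically.
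\end{proof}

\begin{lemma}\label{sunflower}
Let $K\subseteq V$ and $k=|K|$. For $i=1,\dots,3k+4$, let $K\cup E_i$ be a barrier with witness $d_i$. If the sets $P_i=E_i\cup\{d_i\}$ are disjoint from each other and from $K$, then $K$ is a barrier.
\end{lemma}

\begin{proof}
Suppose not. Then $V\setminus K$ is a barrier, so $zK\cap K=\varnothing$ for some $z\in V$. Put $L=K$ if $z\in K$, and $L=K^+$ otherwise. In both cases $L\neq1$, and $W=zL$ misses $K$. By~\eqref{bar},
\[
d_iW\subseteq K^+\cup P_i\quad\text{for all }i.
\]

Call $i$ \emph{regular} if $d_iW\subseteq L\cup P_i$. If $i$ is not regular, then $z\in K$ and $1'\in d_iW$, so $d_i\in zu$ for some $u\in K$. Two such indices $i\neq j$ cannot share the same $u$, for then
\[
d_j\in zu\subseteq zzd_i\subseteq Wd_i\subseteq K^+\cup P_i.
\]
Hence at least $2k+4$ indices are regular.

For a set $I$ of at least two regular indices, put $T_I=z^{|I|-2}\prod_{i\in I}d_i$, where $z^0=1'$. We claim that $T_I\subseteq L$. For $|I|=2$ this follows from~\eqref{outside}. For larger $I$ and any $i\in I$, induction gives
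\[
T_I=d_izT_{I\setminus\{i\}}\subseteq d_iW\subseteq L\cup P_i,
\]
and two different choices of $i$ prove the claim.

Now take $|I|=2k+4$ and $D=\prod_{i\in I}d_i$. Since $1'\in zz$,
\[
\varnothing\neq D\subseteq z^2D\subseteq z^4D\subseteq\dots\subseteq z^{2k+2}D=T_I.
\]
None of these sets is $1$, so all $k+1$ inclusions are strict by Lemma~\ref{basic}(i),(ii). This is impossible, because $|L|\leqslant k+1$.
\end{proof}

\begin{lemma}\label{small}
If $K\subseteq V$ is not a barrier, then it is disjoint from a barrier with at most $8(|K|+1)(t+1)^2$ elements.
\end{lemma}

\begin{proof}
Put $k=|K|$ and $m=2k+(2t+2)(3k+4)$. For $i=1,\dots,m$ in turn, apply Lemma~\ref{random} to $K$ and
\[
Z_i=\bigcup_{j<i}(E_j\cup\{d_j\})\setminus K,
\]
obtaining a set $E_i$. If $Z_i\cup E_i$ is a barrier, we are done, as its size is at most $m(t+1)\leqslant8(k+1)(t+1)^2$. Otherwise, let $d_i$ be a witness for $K\cup E_i$ and continue.

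Suppose that all $m$ steps are completed. The sets $E_i$ are disjoint from each other and from $K$, and $d_j\notin E_i$ for $j<i$. Each $G_d$ has an edge missing $K$, and this edge cannot meet three of the $E_i$. So no atom occurs more than twice among the $d_i$.

Discard the at most $2k$ indices with $d_i\in K$. Then repeatedly select the least remaining index $i$ and remove all $j$ with $d_j\in E_i\cup\{d_i\}$. Each round removes at most $2t+2$ indices, including $i$. We can therefore select $3k+4$ indices, and they satisfy the hypotheses of Lemma~\ref{sunflower}. Thus $K$ is a barrier, a contradiction.
\end{proof}

We can now collect all the barriers that will be needed and still have atoms to spare.

\begin{definition}
A \emph{critical pair} is a pair $(d,C)$ where $C$ is minimal under inclusion among all barriers and $d$ is a witness for $C$. Two critical pairs $(d,C)$ and $(e,C')$ \emph{meet at} $x$ if $C\cap C'=\{x\}$.

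For each $K\subseteq V$, fix a critical pair $\pi(K)=(d,C)$ as follows. If $K$ is a barrier, take $C\subseteq K$. If not, take $C$ disjoint from $K$ and within the bound of Lemma~\ref{small}. Put $\cP_0=\{\pi(\varnothing)\}$. Given $\cP_j$, let $U_j$ be the union of the sets $C\cup\{d\}$ for $(d,C)\in\cP_j$. Obtain $\cP_{j+1}$ from $\cP_j$ by adding
\[
\pi(C\setminus\{x\})\quad\text{and}\quad\pi((C\setminus\{x\})\cup\{k\})
\]
for all $(d,C)\in\cP_j$, $x\in C$ and $k\in U_j$. Finally, put $U=U_7$.
\end{definition}

By induction on $j$, the number of pairs in $\cP_j$ and the sizes of their barriers are bounded by polynomials in $t$ that do not depend on $\mathbf{A}$. Since $t=O(\log^2n)$, there is an absolute constant $n_0\geqslant3$ such that $n\geqslant n_0$ implies $n>|U|+|U|^2$. \emph{From now on we assume $n\geqslant n_0$.}

\begin{lemma}\label{spare}
There is an atom $r\in V\setminus U$ such that $ddr\not\subseteq U\cup\{r\}$ for all $(d,C)\in\cP_7$.
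\end{lemma}

\begin{proof}
Fix $(d,C)\in\cP_7$. The sets $dr$, for $r\in V\setminus U$, are nonempty subsets of $C$. So, for all but at most $|U|$ of these atoms $r$, the set $dr$ meets $dr'$ for some other $r'\in V\setminus U$, and then $r'\in ddr$. There are at most $|U|$ witnesses to consider, and $|V\setminus U|>|U|^2$.
\end{proof}

Fix such an $r$. For every $(d,C)\in\cP_7$ we have $\varnothing\neq dr\subseteq C$. The next five lemmas show that $dr=C$ when $(d,C)\in\cP_1$. The subscripts on $\cP_j$ serve only to ensure that all the pairs used lie in $\cP_7$.

\begin{lemma}\label{meet}
Let $(d,C),(e,C')\in\cP_7$.
\begin{enumerate}
\item[(i)] $C\cap C'\neq\varnothing$.
\item[(ii)] If $(d,C)\in\cP_j$ with $j\leqslant6$, and $x\in C$, then some pair in $\cP_{j+1}$ meets $(d,C)$ at $x$.
\item[(iii)] Suppose that $(d,C)$ and $(e,C')$ meet at $x$, and $x\notin dr$. Then $der\subseteq C'^+$, and $x\in dv\subseteq\{x\}^+$ for every $v\in er\setminus\{x\}$.
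\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{bar}, if $dr$ misses $C'$ then $der\subseteq C'^+$, and if $er$ misses $C$ then $der\subseteq C^+$. So $C\cap C'=\varnothing$ would give $der\subseteq\{1'\}$, contrary to Lemma~\ref{basic}(ii). This proves (i).

For (ii), minimality implies that $C\setminus\{x\}$ is not a barrier. By (i), the pair $\pi(C\setminus\{x\})$ is as required.

In (iii), $dr$ misses $C'$, so $der\subseteq C'^+$. If $v\in er\setminus\{x\}$, then $v\notin C$, and hence $dv\subseteq C^+\cap der\subseteq\{x\}^+$. Lemma~\ref{basic}(ii) gives $x\in dv$.
\end{proof}

\begin{lemma}\label{first}
Suppose that $(d,C),(e,C')\in\cP_6$ meet at $y$, and $y\notin dr\cup er$. Then $d\neq e$, $der\subseteq\{y\}^+$ and $r\in de$.
\end{lemma}

\begin{proof}
The sets $dr$ and $er$ are disjoint, so $d\neq e$. Two applications of Lemma~\ref{meet}(iii) give $der\subseteq\{y\}^+$. Suppose that $r\notin de$. Then $der=\{y\}$. Applying Lemma~\ref{basic}(i) to $r$ and the set $de\cup\{y\}\subseteq V$, we obtain
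\begin{equation}\label{leak}
yr\not\subseteq de\cup\{y\}.
\end{equation}

If $d\notin C'$ and $e\notin C$, then $de=\{y\}$ by~\eqref{outside}, so $yr=\{y\}$, contradicting~\eqref{leak}. By symmetry we may therefore assume $e\in C$. Let $(g,C'')\in\cP_7$ meet $(d,C)$ at $e$. Since $e\notin dr$, Lemma~\ref{meet}(iii) yields $gr\subseteq\{e\}\cup de$.

If $gr$ meets $de$, then $g\in der$, so $g=y$. As $y\notin er$, we have $e\notin yr$, and so $yr\subseteq de$. If $gr$ misses $de$, then $gr=\{e\}$. In that case $g\in er$, so $dg\subseteq der=\{y\}$ and $yr=dgr=de$. Both alternatives contradict~\eqref{leak}.
\end{proof}

\begin{lemma}\label{second}
If $(d,C),(e,C')\in\cP_5$ meet at $y$, then $y\in dr\cup er$.
\end{lemma}

\begin{proof}
Suppose not, and put $Y=\{y\}^+$. By Lemma~\ref{first}, $d\neq e$, $der\subseteq Y$ and $r\in de$. Hence $e\in dr$ and $d\in er$, so $d,e\notin Y$. Each of $dd$, $ee$, $rr$ is contained in $der$, and therefore
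\[
dd=ee=rr=Y.
\]

We claim that $de$ misses $C$. Suppose that $h\in de\cap C$. Then $hr=\{y\}$, since $h\neq r$. It follows that $h\notin dr$, as $d\neq y$, and that $h\neq y$, by Lemma~\ref{basic}(i). Let $(g,C'')\in\cP_6$ meet $(d,C)$ at $h$. If $h\in gr$, then Lemma~\ref{meet}(iii) gives $e\in dh\subseteq dgr\subseteq C''^+$. This forces $e=h$, although $e\in dr$ and $h\notin dr$. If $h\notin gr$, then Lemma~\ref{first} gives $Y=rr\subseteq dgr\subseteq\{h\}^+$, although $h\neq y$. The claim follows, and by symmetry $de$ also misses $C'$.

Now $de\subseteq V\setminus(C\cup C')$, so~\eqref{bar} gives
\[
eY=d(de)\subseteq C^+,\qquad dY=e(de)\subseteq C'^+.
\]
The second inclusion shows that $dy$ misses $de$, that is, $y\notin dde=eY$. Also $1'\notin eY$, since $e\notin Y$. Hence $eY\subseteq C\setminus\{y\}\subseteq V\setminus C'$, and so $YY=e(eY)\subseteq C'^+$. Symmetrically, $YY\subseteq C^+$. Thus $YY=Y$, contrary to (H1).
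\end{proof}

\begin{lemma}\label{neighbour}
Suppose that $(d,C),(e,C')\in\cP_5$ meet at $x$, and $x\notin dr$. Then $x\in er$ and $dx\subseteq C'^+$. Moreover, $dx$ contains an atom $k\in C'\setminus er$.
\end{lemma}

\begin{proof}
Lemma~\ref{second} gives $x\in er$, so $dx\subseteq der\subseteq C'^+$ by Lemma~\ref{meet}(iii). By the same lemma, each $v\in er\setminus\{x\}$ has $x$ as its only neighbour in $G_d$. Since $G_d$ is connected and $r\notin er$, the vertex $x$ has a neighbour $k$ outside $er$.
\end{proof}

\begin{lemma}\label{leaf}
Suppose that $(d,C),(e,C')\in\cP_4$ meet at $x$, and $x\notin dr$. Then $er=\{x\}$.
\end{lemma}

\begin{proof}
Take $k$ as in Lemma~\ref{neighbour}. Then $k\neq x$, so $k\notin C$. Put
\[
K=(C\setminus\{x\})\cup\{k\},\qquad(g,C'')=\pi(K)\in\cP_5.
\]
If $C''$ missed $K$, then $(g,C'')$ would meet $(d,C)$ at $x$ by Lemma~\ref{meet}(i), and Lemma~\ref{neighbour} would put $k$ in $C''$. Hence $C''\subseteq K$, and so $(g,C'')$ meets $(e,C')$ at $k$. As $k\notin er$, Lemma~\ref{second} gives $k\in gr$. Therefore $x\in dk\subseteq g(dr)$, and we can choose
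\[
u\in dr\cap gx.
\]

Suppose that $v\in er\setminus\{x\}$. Then $x\in dv\subseteq\{x\}^+$, and neither $x$ nor $v$ belongs to $K$. Since $u\in gx\subseteq d(gv)$, there is an atom $w\in gv$ with $u\in dw$. By~\eqref{bar}, $w\in K^+$. Also $dw\subseteq g(dv)$ and $gx\subseteq C''^+$, so
\begin{equation}\label{dw}
dw\subseteq C''^+\ \text{ if }v\neq d,\qquad dw\subseteq C''^+\cup\{g\}\ \text{ if }v=d.
\end{equation}
There are four possibilities for $w$, and each is contradictory.

\emph{Case 1: $w\in dr$.} Then $r\in dw$. By~\eqref{dw}, this contradicts $r\in V\setminus U$.

\emph{Case 2: $w\in C\setminus dr$.} Lemma~\ref{neighbour}, applied to a pair in $\cP_5$ meeting $(d,C)$ at $w$, shows that $dw\cap C\subseteq\{w\}$. Hence $u=w$, although $u\in dr$.

\emph{Case 3: $w=k$.} Then $x\in dw$ and $x\notin C''$, so~\eqref{dw} forces $v=d$ and $x=g$. Hence $dd=\{g\}^+$, and $ddr=gr\cup\{r\}\subseteq U\cup\{r\}$. This contradicts the choice of $r$.

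\emph{Case 4: $w=1'$.} Then $g=v$ and $d=u\in dr$. Since $d\in C$ and $v\notin C$, we have $dg=\{x\}$. Since $r\in dd$, we have $gr\subseteq gdd=dx\subseteq C'^+$, so $gr\subseteq C'\cap C''=\{k\}$. From $g\in er$ we get $e\in gr$, so $e=k$. Now $x\in er$ gives
\[
k=e\in xr=dgr=dk.
\]
But $k\notin C$, so this contradicts~\eqref{bar}.
\end{proof}

\begin{lemma}\label{tight}
If $(d,C)\in\cP_1$, then $C=dr$.
\end{lemma}

\begin{proof}
Suppose that $x\in C\setminus dr$, and let $(e,C')\in\cP_2$ meet $(d,C)$ at $x$. Lemma~\ref{neighbour} provides $k\in C'\setminus er$. Let $(g,C'')\in\cP_3$ meet $(e,C')$ at $k$. By Lemma~\ref{leaf},
\[
er=\{x\},\qquad gr=\{k\}.
\]
In particular $e\neq g$.

For each $z\in C'\cup C''$ there is $f\in V$ with $fr=\{z\}$. For $z=x$ and $z=k$ this has just been shown. For other $z$, apply Lemma~\ref{leaf} to a pair in $\cP_4$ that meets $(e,C')$ or $(g,C'')$ at $z$. If $zr$ were also a singleton, then $zr=\{f\}$, and $r\{z,f\}=\{z,f\}$ would contradict Lemma~\ref{basic}(i). It follows that $e,g\notin C'\cup C''$.

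By~\eqref{outside}, $eg=\{k\}$, so $g\in ek$. But $ek\subseteq C''^+$ by Lemma~\ref{neighbour}, so $g\in C''$, a contradiction.
\end{proof}

With the barriers identified, we can show that the initial one is as small as possible.

\begin{lemma}\label{single}
Some barrier has exactly one element.
\end{lemma}

\begin{proof}
Let $(d,C)\in\cP_0$, so that $C=dr$. First we show that $C$ meets $rr$. Otherwise~\eqref{bar} gives $rC=d(rr)\subseteq C^+\cup\{d\}$, and $1'\notin rC$ because $r\notin C$. Then $r(C\cup\{d\})\subseteq C\cup\{d\}$, contrary to Lemma~\ref{basic}(i).

For each $y\in C$, choose $(e_y,C_y)\in\cP_1$ meeting $(d,C)$ at $y$. By Lemma~\ref{tight}, $C_y=e_yr$, so the $|C|$ atoms $e_y$ are distinct. None of them lies in $rr$, since $r\notin C_y$. Hence some $e_y$ lies outside $C$. Fix such a $y$ and write $(e,C')=(e_y,C_y)$.

Suppose that $C$ has an element $y'\neq y$, and write $(g,C'')=(e_{y'},C_{y'})$. The sets $C=dr$, $C'=er$ and $C''=gr$ are distinct, so the atoms $d,e,g$ are distinct. Also $y\notin C''$, so
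\[
C\cap C'\cap C''=\varnothing.
\]
For any two of $d,e,g$, one lies in the barrier of the other iff their product contains $r$. Thus $e\notin C$ implies $d\notin C'$, and $de=\{y\}$ by~\eqref{outside}. Consequently $deg=gy\subseteq C''^+$, so $y\notin deg$.

If $r\in dg$, then $y\in er\subseteq deg$. If $r\in eg$, then $y\in dr\subseteq deg$. So neither happens, and~\eqref{outside} gives $dg\subseteq C\cap C''$ and $eg\subseteq C'\cap C''$. Hence $dg$ misses $C'$ and $eg$ misses $C$. By~\eqref{bar},
\[
deg\subseteq C^+\cap C'^+\cap C''^+=\{1'\},
\]
contrary to Lemma~\ref{basic}(ii). Therefore $C=\{y\}$.
\end{proof}

\begin{lemma}\label{embed}
$\mathbf{H}$ or $\mathbf{F}$ embeds into $\mathbf{A}$.
\end{lemma}

\begin{proof}
Let $\{f\}$ be a barrier, and put $X=V\setminus\{f\}$ and $D=V\setminus XX$. The set $D$ is nonempty, as it consists of the witnesses for $\{f\}$. By (H1) we have $f\in XX$, so $D\subseteq X$. For $d\in D$ and $z\in X$, \eqref{bar} and Lemma~\ref{basic}(ii) give
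\[
dd=\{f\}^+,\qquad dz=\{f\}\ \text{ if }z\neq d.
\]
Hence $X\subseteq df$. If $df=X$, then $ff\subseteq ddf=dX=\{f\}^+$, contrary to (H1). So $df=V$ for every $d\in D$. Taking $z\in X\setminus\{d\}$, we get $ff=zdf=zV$, and this equals $1$ by Lemma~\ref{basic}(ii). If $D=X$, then $1'$, $D$, $f$ are the atoms of a copy of $\mathbf{H}$.

Otherwise put $B=X\setminus D$, so that $DB=\{f\}$. We have
\[
B^+\cup\{f\}=XX=DX\cup BB=\{f\}^+\cup BB,
\]
and $f\in BB$ by (H1). So $BB=B^+\cup\{f\}$. Finally, $Bf=BBD\supseteq fD=V$, whence $Bf=V$. Thus $1'$, $D$, $B$, $f$ are the atoms of a copy of $\mathbf{F}$.
\end{proof}

\section{Two infinite families}

Associativity was used throughout Section~3, and our first family shows that it is essential. This family also solves Problem~3 of~\cite{KK}. Below, the diversity atoms of a subalgebra are called its \emph{blocks}. They partition $V$, and every element of the subalgebra that meets a block contains it.

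\begin{proposition}\label{SA}
In the lattice of varieties of symmetric semiassociative relation algebras, $\Var(\mathbf{A}_3)$ has infinitely many finitely generated covers.
\end{proposition}

\begin{proof}
For $m\geqslant2$, let $V=\{f,d,x_1,\dots,x_m\}$. Let $T$ consist of all triples involving $f$ except $(f,f,x_1)$, together with $(x_i,x_i,x_i)$ for $i\leqslant m$ and $(x_i,x_i,x_{i+1})$ for $i<m$. All products of atoms are nonempty, so $\Cm(V,T)$ is semiassociative. Its constants form a copy of $\mathbf{A}_3$.

Consider a subalgebra with at least two blocks, and let $F$ be the block of $f$. For any other block $X$ we have $f\in XX$ and $d\notin XX$, so $d\notin F$. Taking $X$ to be the block of $d$, we find that $XX$ misses $X$. Since $x_i\in x_ix_i$, this block is $\{d\}$. Now
\[
dd=\{f\}^+,\qquad ff=1\setminus\{x_1\},\qquad x_ix_i=\{f,x_i,x_{i+1}\}^+\quad(i<m),
\]
so the subalgebra contains every atom. By Proposition~\ref{ua}(ii), these algebras generate distinct covers of $\Var(\mathbf{A}_3)$.
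\end{proof}

The second family shows that, even with associativity, finiteness fails one level higher.

\begin{proposition}\label{three}
There are infinitely many finitely generated varieties of symmetric relation algebras of height $3$.
\end{proposition}

\begin{proof}
For an odd prime $p$, let $V=\mathbb{Z}_p\cup\{f\}$. Let $T$ consist of all triples involving $f$, together with $(i,i,i+1)$ for $i\in\mathbb{Z}_p$. Since $f$ is flexible, $\Cm(V,T)$ is a relation algebra. For nonempty $X\subseteq\mathbb{Z}_p$,
\[
XX=\{f\}^+\cup(X+1)\cup(X\cap(X-1)).
\]
In particular, $f$ generates a copy of $\mathbf{R}$.

Consider a subalgebra with at least two blocks, and let $F$ be the block of $f$. Any other block $X$ satisfies $F\subseteq XX$, and hence $F\setminus\{f\}\subseteq X+1$.

Suppose that $F$ and $X$ are the only blocks. If $XX$ missed $X$, then $X+1=\mathbb{Z}_p\setminus X$, which is impossible as $p$ is odd. So $XX=1$, and the subalgebra is a copy of $\mathbf{R}$.

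Suppose that there are at least three blocks. The sets $X+1$, for blocks $X\neq F$, are disjoint, so $F=\{f\}$. Let $S$ be the set of all $i\in\mathbb{Z}_p$ such that $i$ and $i-1$ lie in different blocks. It is the union of the sets $(XX\cap\mathbb{Z}_p)\setminus X$ over the blocks $X\neq F$, so it belongs to the subalgebra. It meets each of these blocks, so $S=\mathbb{Z}_p$. Therefore $X+1=XX\cap\mathbb{Z}_p$ belongs to the subalgebra for each block $X\neq F$, and translation by $1$ permutes these blocks. As $p$ is prime, they are singletons.

Thus the subalgebras of $\Cm(V,T)$ are, up to isomorphism, $\mathbf{A}_3$, $\mathbf{R}$ and $\Cm(V,T)$ itself. Proposition~\ref{ua}(ii) completes the proof.
\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
There is a number $N$ such that every finite simple commutative relation algebra with at least $N$ atoms has a subalgebra with three or four atoms. This subalgebra can be chosen to be generated by an equivalence element, or to be isomorphic to $\mathbf{R}$, $\mathbf{H}$ or $\mathbf{F}$.
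\end{theorem}

\begin{proof}
Put $N=2n_0+2$. By Lemma~\ref{comm}, the symmetric elements form a simple subalgebra with at least $n_0$ diversity atoms. If it fails (H1), apply Lemma~\ref{equiv}. If it fails (H2), it contains a copy of $\mathbf{R}$. Otherwise, apply Lemma~\ref{embed}.
\end{proof}

\begin{theorem}
Up to isomorphism, there are only finitely many finite minimal commutative relation algebras. The least height at which there are infinitely many finitely generated varieties of commutative relation algebras is $3$.
\end{theorem}

\begin{proof}
A finite simple commutative algebra with at least $N$ atoms has three pairwise non-isomorphic subalgebras: its constants, the subalgebra given by Theorem~\ref{main}, and itself. So it is not minimal, and it belongs to no variety of height at most $2$. There are only finitely many relation algebras with fewer than $N$ atoms, so there are only finitely many finitely generated commutative varieties of height at most $2$. Proposition~\ref{three} deals with height $3$.
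\end{proof}

The number $N$ can be computed from the proof, so the commutative case of the finite classification problem is reduced, in principle, to a finite search. It also becomes decidable whether a finite set of equations holds in some finite simple commutative relation algebra other than $\mathbf{A}_1$, $\mathbf{A}_2$ and $\mathbf{A}_3$, because a smallest such algebra has fewer than $N$ atoms.

Two parts of the finite problem of J\'onsson and Maddux are not settled here. Our $N$ is far too large for an actual search, so we have not shown that the commutative algebras in Jipsen's list are the only ones. Nor have we treated non-commutative algebras. Lemma~\ref{sunflower} and the analysis of critical pairs depend on rearranging products, and we do not know whether Theorem~\ref{main}, with a longer list of small subalgebras, holds without commutativity.

\end{document}
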